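\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bF{\mathbb F} \newcommand\bP{\mathbb P}
\newcommand\cst{\mathrm{const}} \newcommand\be{\mathbf e}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{The asymptotic expansion in $q$ of the number of $[n,k]$ $q$-ary MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $k$ and $n$ we determine the first six terms of the expansion in $q$ of the number of MDS codes of length $n$ and dimension $k$ over $\bF_q$. The seventh coefficient depends on the parity of $q$ unless $\min(k,n-k)\le 2$ or $(k,n)=(3,6)$, and we find this dependence exactly. We also reduce the expansion to any given order, for all $k$ and $n$ at once, to finitely many pairs $(k,n)$.
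\end{abstract}

\maketitle

\section{Introduction}

A linear $[n,k]$ code over $\bF_q$ is MDS if it has no nonzero word of weight at most $n-k$. We write $\gamma(k,n)$ for the number of such codes, and put
\[ m:=n-k,\qquad \delta:=km,\qquad N:=\tbinom nk,\qquad t:=1/q,\qquad P(k,m):=\gamma(k,n)/q^{\delta}. \]
By duality $P(k,m)=P(m,k)$. Exact formulae are available when $\min(k,m)\le2$, and when $\min(k,m)=3$ and $n\le 9$ \cite{Glynn,ISS}. Let $\epsilon$ be $1$ for even $q$ and $0$ for odd $q$. We shall use the following formulae, the last two of which are due to Glynn \cite[Theorems 4.1 and 4.2]{Glynn} (see also \cite[\S1]{KKLPW}):
\begin{equation}\label{eq:known}
\begin{aligned}
P(0,m)&=1,\qquad P(1,m)=(1-t)^m,\\
P(2,m)&=(1-t)^{m+1}\textstyle\prod_{i=2}^m(1-it)\qquad(m\ge1),\\
P(3,3)&=(1-t)^5(1-2t)(1-3t)(1-9t+21t^2),\\
P(3,4)&=(1-t)^6\big[(1-3t)(1-5t)\\
&\qquad\times(1-20t+148t^2-468t^3+498t^4)-30\epsilon t^6\big].
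\end{aligned}
\end{equation}

For general $(k,n)$, Ghorpade and Lachaud \cite{GL} found the first two terms of the expansion of $\gamma(k,n)$ in $q$. Kaipa \cite{Kaipa} found the third and proposed the fourth as a problem. We know of no later improvement. Isham \cite{Isham} extended Glynn's counting algorithm to higher dimensions and carried it out for $k=4$, $n\le7$. Appuswamy et al.\ \cite{ABC} studied the regime in which $n$ grows with $q$, and showed by computer that $\gamma(4,8)$ is not a polynomial in $q$.

For integers $a\le k$ and $b\le m$ with $a+b\ge0$, let
\[ M_{ab}:=\frac{n!}{(k-a)!\,(a+b)!\,(m-b)!}, \]
and let $M_{ab}:=0$ for all other $(a,b)$. For $i\ge1$ let
\[ E_i:=-1+\sum_{a,b<i}(-1)^{a+b}M_{ab}. \]
Thus $E_1=N-1$, and $E_i=0$ for $i>\max(k,m)$. Define
\begin{equation}\label{eq:e}
\begin{aligned}
e_1&:=E_1,\qquad e_2:=E_2,\qquad e_3:=E_3+2M_{22},\\
e_4&:=E_4+3M_{22}+6(M_{23}+M_{32})+9M_{33},\\
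e_5&:=E_5+6M_{22}+24(M_{23}+M_{32}+M_{24}+M_{42})\\
&\qquad+54M_{33}+36(M_{34}+M_{43})-71M_{44}.
\end{aligned}
\end{equation}

We prove the following.

\begin{theorem}\label{main}
Fix $1\le k<n$. For $0\le j\le5$ let $a_j$ be the coefficient of $t^j$ in $\prod_{i=1}^5(1-t^i)^{e_i}$. There is a number $a_6$, independent of $q$, such that
\[ \gamma(k,n)=\sum_{j=0}^5a_j\,q^{\delta-j}+\left(a_6-30\binom n7\binom{n-6}{k-3}\epsilon\right)q^{\delta-6}+O(q^{\delta-7}). \]
In particular, $\gamma(k,n)$ agrees with a polynomial in $q$ for all large $q$ if and only if $\min(k,n-k)\le2$ or $(k,n)=(3,6)$.
\end{theorem}

The coefficient $a_2=\binom{e_1}2-e_2$ is Kaipa's, and the one he asks for is $a_3=-\binom{e_1}3+e_1e_2-e_3$. Outside the known polynomial cases, no formula with coefficients independent of $q$ can have an error term smaller than $O(q^{\delta-6})$.

The number of ordered $n$-arcs in $PG(k-1,q)$ up to projective equivalence is $\tilde\gamma(k,n):=\gamma(k,n)/(q-1)^{n-1}$. For it the theorem reads as follows.

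\begin{corollary}
We have
\[ \tilde\gamma(k,n)=q^{\delta-n+1}\Big((1-t)^{N-n}\prod_{i=2}^5(1-t^i)^{e_i}+O(t^6)\Big). \]
For example,
\begin{align*}
\tilde\gamma(3,10)&=q^{12}-110q^{11}+5561q^{10}-170726q^9+3541634q^8-52233806q^7+O(q^6),\\
\tilde\gamma(4,8)&=q^9-62q^8+1710q^7-27479q^6+282705q^5-1923107q^4+O(q^3).
\end{align*}
\end{corollary}

The formula for $\tilde\gamma(3,9)$ in \cite{ISS} is not used in our proof, so it serves as a check. Its first six coefficients $1,-75,2530,-50466,657739,-5835825$ and its term $-1080\epsilon q^4$ agree with Theorem \ref{main}.

Theorem \ref{main} rests on a result which holds to all orders.

\begin{theorem}\label{product}
There are functions $c_{ab}=c_{ba}$ of $q$ alone, indexed by $a,b\ge2$, such that for all $k,m\ge0$ and all sufficiently large $q$,
\[ \gamma(k,n)=q^\delta\prod_{i\ge1}(1-t^i)^{E_i}\cdot\exp\Big(\sum_{a,b\ge2}M_{ab}\,c_{ab}\Big). \]
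If $r=\max(a,b)$, then $c_{ab}=\hat c_{ab}\,t^{r+1}+O(t^{r+2})$, with $\hat c_{ab}$ independent of $q$.
\end{theorem}

The identity determines $c_{ab}$ from the $P(a',b')$ with $a'\le a$ and $b'\le b$. Hence, for every $j$, the counts with $k,m\le j-1$ determine \emph{all} the $\gamma(k,n)$ up to $O(q^{\delta-j-1})$.

We now outline the proof. The papers \cite{GL,Kaipa} apply inclusion-exclusion to Pl\"ucker coordinates. We apply it to vectors of low weight, as in Dowling's approach to the critical problem \cite{Dowling} (see also \cite{Rav}). We then take logarithms, so that, as in the classical Mayer expansion, only connected sets of vectors remain (section \ref{sec:log}). The main step, in section \ref{sec:est}, shows that after cancellation the sets involving all $n$ coordinates contribute $O(t^{n-k+1})$. This gives Theorem \ref{product}. To deduce Theorem \ref{main} we need \eqref{eq:known} and one further case, $(k,n)=(4,8)$, which is treated in section \ref{sec:48}.

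Throughout, implied constants are independent of $q$. The symbol $\cst$ stands for a rational number independent of $q$, which may change from line to line. ``Almost all'' means all but a proportion $O(t)$.

\section{MDS codes and connected sets of short points}\label{sec:log}

Fix $k\ge1$. Let $\varphi:D\to\bF_q^n$ be a linear map, where $\dim D=d$. A point $x\in\bP(D)$ is \emph{short} if $\varphi(x)$ has weight at most $k$. We use the same letter for a point and for a vector representing it. A set of points is \emph{connected} if it cannot be split into two nonempty parts whose spans meet only in $0$. An \emph{$s$-circuit} is a minimal dependent set of $s$ points. For $d\ge1$ put
\[ \kappa(D)=\kappa(\varphi):=\sum_A(-1)^{|A|}, \]
where $A$ runs over the connected sets of short points which span $D$.

We give each map $\bF_q^d\to\bF_q^n$ the \emph{mass} $t^{kd}/|GL_d(\bF_q)|$. Injective maps are identified with their images, so that a $d$-dimensional subspace of $\bF_q^n$ has mass $t^{kd}$. Let $\Phi_d(n)$ be the sum of $\kappa(\varphi)$ over all maps, weighted by mass. Let $\Psi_d(n)$ be the same sum over the maps of \emph{full support}, that is, those with no identically zero coordinate. Then
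\begin{equation}\label{eq:PhiPsi}
\Phi_d(n)=\sum_s\tbinom ns\Psi_d(s).
\end{equation}

Let $\alpha_j$ be the number of $j$-dimensional subspaces of $\bF_q^n$ without short points. For $n\ge k$ put
\[ R_n(u):=\sum_{j=0}^m\alpha_j(ut^k)^j\prod_{i=0}^{m-j-1}(1-uq^i). \]
This polynomial has degree at most $m$. Since $\alpha_m=\gamma(m,n)$, we have $R_n(1)=P(k,m)$.

\begin{proposition}\label{exp}
As power series in $u$,
\[ \exp\sum_{d\ge1}\Phi_d(n)u^d=\begin{cases}R_n(u)\prod_{i\ge1}(1-ut^i)&\text{if }n\ge k,\\ \prod_{i>k-n}(1-ut^i)&\text{if }n\le k.\end{cases} \]
\end{proposition}

\begin{proof}
Let $\nu(\varphi)$ be defined like $\kappa(\varphi)$, but without the requirement of connectedness. The components of a spanning set give a direct sum decomposition of $D$. There are $|GL_d|/\prod|GL_{d_i}|$ ordered decompositions with dimensions $d_i$. By the exponential formula, the left side is therefore
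\[ \sum_{d\ge0}\frac{z^d}{|GL_d|}\sum_\varphi\nu(\varphi),\qquad z:=ut^k. \]
The sum of $\nu(\varphi|_W)$ over all subspaces $W\subseteq D$ is $1$ if $\varphi$ has no short points, and is $0$ otherwise. M\"obius inversion gives $\nu(\varphi)=\sum_W(-1)^iq^{\binom i2}$, where $W$ runs over the subspaces without short points and $i$ is the codimension of $W$. The number of such pairs $(\varphi,W)$ with $\dim W=j$ and $d=i+j$ is $|GL_d|\,\alpha_jq^{(n-j)i}/|GL_i|$. Euler's identity
\[ \sum_{i\ge0}\frac{(-y)^iq^{\binom i2}}{|GL_i|}=\prod_{i\ge1}(1-yt^i) \]
now turns the left side into $\sum_j\alpha_jz^j\prod_{i\ge1}(1-zq^{n-j-i})$. Finally, $\alpha_j=0$ for $j>\max(m,0)$ by the Singleton bound.
\end{proof}

The cancellation we need comes from the next lemma.

\begin{lemma}\label{rec}
Let $d\ge2$ and let $y$ be any short point. Then
\[ \kappa(D)=-\sum\kappa(D_1)\cdots\kappa(D_l), \]
where the sum is over the unordered decompositions $D=D_1\oplus\dots\oplus D_l$ with $l\ge2$ in which every component of $y$ is nonzero.
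\end{lemma}

\begin{proof}
Let $B$ be a set of short points not containing $y$. The set $B\cup\{y\}$ is connected and spanning if and only if $B$ spans and $y$ has a nonzero component in the span of each connected component of $B$. If $B$ is itself connected, the terms of $B$ and $B\cup\{y\}$ cancel. The remaining terms give the formula.
\end{proof}

\begin{lemma}\label{glue}
Suppose that $D=D'+D''$ with $D',D''\ne D$, that $D'\cap D''$ is spanned by a short point $y$, and that every short point lies in $D'$ or $D''$. Then $\kappa(D)=0$.
\end{lemma}

\begin{proof}
In a nonzero term of Lemma \ref{rec}, each $D_i$ is spanned by a connected set of short points and does not contain $y$. So each $D_i$ lies in $D'$ or in $D''$. By dimension, one of $D',D''$ is the sum of the $D_i$ it contains. The other components of $y$ then vanish, a contradiction.
\end{proof}

Put $\theta_j:=\sum_{i>j}\log(1-t^i)$. For arbitrary integers $k,m$ with $k+m\ge0$, and for large $q$, define
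\[ L(k,m):=\begin{cases}\theta_0+\log P(k,m)&\text{if }k,m\ge0,\\ \theta_{-\min(k,m)}&\text{otherwise,}\end{cases} \]
and
\[ \Lambda(k,n):=\sum_s(-1)^{n-s}\tbinom nsL(k,s-k). \]

\begin{corollary}\label{tail}
For $k\ge1$ and $j\ge0$ we have $\Phi_d(n)=O(t^d)$ and
\[ \Lambda(k,n)=\sum_{d\le j}\Psi_d(n)+O(t^{j+1}). \]
\end{corollary}

\begin{proof}
Iterating Lemma \ref{rec} bounds $|\kappa(D)|$ by a constant times the number of bases of $D$ consisting of short points. There are $O(q^k)$ vectors of weight at most $k$, so $\Phi_d(n)=O(t^{kd}q^{(k-1)d})=O(t^d)$.

By Proposition \ref{exp}, the coefficient of $u^d$ in $R_n$ is then $O(t^d)$, so the reciprocal roots of $R_n$ are $O(t)$. Hence $|\Phi_d(n)|\le(Ct)^d$ with $C$ independent of $d$ and $q$. We may therefore put $u=1$ in Proposition \ref{exp}, which gives $L(k,n-k)=\sum_d\Phi_d(n)$. Now invert \eqref{eq:PhiPsi}.
\end{proof}

\section{Estimates for maps of full support}\label{sec:est}

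For a set $U$ of coordinates, let $D(U)$ be the space of $x\in D$ with $\supp\varphi(x)\subseteq U$. Let $w(\varphi)$ be the minimum weight of the image if $\varphi$ is injective, and let $w(\varphi):=1-\dim\ker\varphi$ otherwise. In both cases the Singleton bound gives
\begin{equation}\label{eq:single}
\dim D(U)\le|U|+1-w(\varphi)\qquad\text{whenever }D(U)\ne0.
\end{equation}
If $\varphi$ is injective and equality holds, then $D(U)$ contains a vector of weight $w(\varphi)$. Note also that $\kappa(\varphi)=0$ unless $w(\varphi)\le k$.

\begin{theorem}\label{bound}
Fix $d$, $n$ and $w\le k$. The mass-weighted sum of $|\kappa(\varphi)|$, over the maps of full support with $w(\varphi)=w$, is $O(t^{n+1-w})$.
\end{theorem}

\begin{proof}
We use induction on $d$. If $d=1$, then $w=n\le k$ and the sum is $t^k(q-1)^{n-1}=O(t)$.

Let $d\ge2$ and put $j:=\max(1,1-w)$. At least $q^{j-1}$ points $y$ have an image of the least possible weight, which is $w+j-1$. We apply Lemma \ref{rec} at each of them and average. Write $y=\sum y_i$ with $y_i\in D_i$. We may fix the following data, for which there are boundedly many choices:
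\begin{itemize}
\item the dimension, the support $S_i$ and the number $w_i:=w(\varphi|_{D_i})$ of each $D_i$;
\item the supports $U_i$ of $\varphi(y_i)$ and $I$ of $\varphi(y)$.
\end{itemize}
Put $U:=\bigcup U_i$, so that $I\subseteq U$.

By induction, the choice of $\varphi|_{D_i}$, weighted by mass and by $|\kappa(D_i)|$, contributes $O(t^{|S_i|+1-w_i})$. By \eqref{eq:single} there are at most $q^{|U_i|+1-w_i}$ choices of $y_i$. Rescaling the coordinates of $\varphi|_{D_i}$ preserves its mass, its value of $\kappa$ and its data. So the vectors $\varphi(y_i)$ are independent and uniformly distributed among the vectors with support $U_i$. The proportion of choices for which their sum vanishes on $U\setminus I$ is therefore $O(t^{|U|-|I|})$. Finally we divide by $q-1$, because $y$ is a projective point, and by $q^{j-1}$ for the averaging.

The total is $O(t^\eta)$, where
\begin{equation}\label{eq:eta}
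\eta=\sum_i|S_i\setminus U_i|+|U|-|I|+j=\sum_i|S_i\setminus U_i|+|U|+1-w.
\end{equation}
The sets $S_i\setminus U_i$ and $U$ cover all $n$ coordinates, so $\eta\ge n+1-w$.
\end{proof}

To find the leading term we use the following form of Rado's theorem \cite[\S11.2]{Oxley}.

\begin{fact}\label{rado}
Let $V_1,\dots,V_s$ be subspaces of a vector space, and write $V_Q:=\sum_{j\in Q}V_j$. The largest possible rank of a family of vectors $\omega_j\in V_j$ is $\min_Q(\dim V_Q+s-|Q|)$.
\end{fact}

This rank is attained by almost all families, since it is detected by a nonzero minor. In our applications each $V_j$ is spanned by vectors of the form $\be_a$ or $\be_a-\be_b$, where the $\be_a$ are standard basis vectors. Such vectors form a totally unimodular matrix, so the rank does not depend on the field.

\begin{theorem}\label{lead}
Fix $d$, $n$ and $1\le w\le k$. The sum of $t^{kd}\kappa(D)$, over the $d$-dimensional subspaces $D\subseteq\bF_q^n$ of full support and minimum weight $w$, equals $\cst\cdot t^{n+1-w}+O(t^{n+2-w})$.
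\end{theorem}

\begin{proof}
For each set $T$ of coordinates, fix an ordering of all sets of coordinates in which the subsets of $T$ come first. A point of minimum weight is determined by its support. The \emph{pivot} of $(D,T)$ is the point $y$ of minimum weight whose support comes first.

Apply Lemma \ref{rec} at the pivot, attach to $D_i$ the set
\[ T_i:=S_i\cap\Big(\supp y\cup\bigcup_{j\ne i}S_j\Big), \]
and continue with the pairs $(D_i,T_i)$ until all spaces have dimension one. This expresses $\kappa(D)$ as a signed count of rooted trees whose leaves are short points $x_1,\dots,x_d$ forming a basis of $D$. The sign depends only on the shape of the tree. Give each tree the mass of $D$. The proof of Theorem \ref{bound} shows that the trees have total mass $O(t^{n+1-w})$.

Call a tree \emph{good} if all $d$ coordinates of the pivot of $(D,T)$ in the basis of leaves are nonzero. We claim that, for every $T$, the other trees have mass $O(t^{n+2-w})$. For $d=1$ there are none. For $d\ge2$, the count leading to \eqref{eq:eta} gains a factor $t$ unless the following three conditions hold:
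\begin{enumerate}
\item the sets $S_i\setminus U_i$ and $U$ are pairwise disjoint;
\item equality holds in \eqref{eq:single} for each $D_i(U_i)$;
\item the tree of each $(D_i,T_i)$ is good (here we use induction).
\end{enumerate}
By (1), $U_i=T_i$. By (2), $D_i(U_i)$ then contains the pivot of $(D_i,T_i)$. By (3), almost all $y_i\in D_i(U_i)$ therefore have all their coordinates nonzero in the basis of leaves of $D_i$. This property is preserved by rescaling coordinates, so the remaining $y_i$ also gain a factor $t$. This proves the claim.

It remains to count good trees. Number the leaves, and fix the shape of the tree and the supports $I_0$ of the pivot $x_0$ and $I_1,\dots,I_d$ of the leaves. Scale these vectors so that $x_0+\dots+x_d=0$, which can be done in $q-1$ ways. They are then the rows of a matrix $\Omega$ whose $j$-th column lies in
\begin{equation}\label{eq:V}
V_j:=\operatorname{span}\{\be_a-\be_b:a,b\in B_j\},\qquad B_j:=\{a:j\in I_a\}.
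\end{equation}
Such matrices form a vector space of dimension $\sum_a|I_a|-n\le kd+w-n$.

Whether $\Omega$ comes from a good tree of the given kind depends only on the ranks of its submatrices. Indeed, these ranks determine the dimension of $\operatorname{span}\{x_a:a\in Q\}\cap\bF_q^J$ for all sets $Q$ of rows and $J$ of columns. These dimensions in turn determine the minimum weight and the support of the pivot at every vertex, and which components of that pivot vanish.

By Fact \ref{rado}, almost all $\Omega$ have the same ranks, and these do not depend on $q$. Each kind of tree thus contributes $\cst\cdot t^{n+1-w}+O(t^{n+2-w})$.
\end{proof}

Theorems \ref{bound} and \ref{lead}, together with Corollary \ref{tail}, give the following.

\begin{corollary}\label{Lambda}
For $n\ge k\ge1$, both $\Psi_d(n)$ and $\Lambda(k,n)$ are of the form $\cst\cdot t^{n-k+1}+O(t^{n-k+2})$.
\end{corollary}

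\section{Codes of length $8$ and dimension $4$}\label{sec:48}

In this section $k=4$. Our aim is the following result.

\begin{theorem}\label{48}
$\Lambda(4,8)=-889\,t^5+(\cst-240\epsilon)\,t^6+O(t^7)$.
\end{theorem}

The terms with $d\ge5$ are determined by the degree of $R_n$.

\begin{lemma}\label{big}
$\Psi_5(8)+\Psi_6(8)=296261\,t^5+\cst\cdot t^6+O(t^7)$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\Phi_d(n)=-p_d(n)t^d/d+O(t^{d+1})$, with $p_d(n)$ independent of $q$. For $n\le3$, Proposition \ref{exp} gives $p_d(n)=0$.

Let $n\ge4$. If $d\le n-4$, then $\Psi_d(n)=O(t^{d+1})$ by Corollary \ref{Lambda}. So $p_d(n)$ exists and is determined by $\sum_s(-1)^s\binom nsp_d(s)=0$. Now substitute $u=qv$ in Proposition \ref{exp}. Up to $O(t)$ in each coefficient, we get
\[ \exp\Big(-\sum_dp_d(n)v^d/d\Big)=(1-v)\rho_n(v),\qquad\deg\rho_n\le n-4. \]
Thus $p_1(n),\dots,p_{n-4}(n)$ determine $\rho_n$, and $\rho_n$ determines the remaining $p_d(n)$. Newton's identities give
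\[ \begin{array}{c|rrrrr|l}
n&p_1&p_2&p_3&p_4&p_5&\rho_n\\ \hline
4&1&1&1&1&1&1\\
5&5&17&65&257&1025&1-4v\\
6&15&87&435&1347&-5025&1-14v+55v^2\\
7&35&287&1715&10707&264775&1-34v+435v^2-2260v^3\\
8&70&742&5110&62262&834925&1-69v+2010v^2-30890v^3+233065v^4
\end{array} \]
(Compare the characteristic polynomials of discriminantal arrangements \cite{KNT}.) Hence $\Psi_6(8)=\cst\cdot t^6+O(t^7)$, and the coefficient of $t^5$ in $\Psi_5(8)$ is
\[ -\tfrac15(834925-8\cdot264775-28\cdot5025-56\cdot1025+70)=296261. \]

It remains to treat the next coefficient of $\Psi_5(8)$. For $n\le8$, each $\Phi_d(n)$ is a polynomial in $t$ with constant coefficients, up to $O(t^6)$. For $n\le7$ this follows from Proposition \ref{exp} and \eqref{eq:known}, because $\alpha_1$ and $\alpha_2$ are polynomials in $q$. For $n=8$ it then follows from \eqref{eq:PhiPsi} and Corollary \ref{Lambda}.

For $4\le n\le8$, the coefficient of $u^5$ in $R_n$ vanishes. So the coefficient $\Phi_5(n)+t^5/(5-5t^5)$ of $u^5$ in $\log R_n$ is a polynomial in the four earlier coefficients, each monomial of which has at least two factors. Each factor is $O(t)$. Therefore $\Phi_5(n)$, and hence $\Psi_5(8)$, has constant coefficients up to $O(t^7)$.
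\end{proof}

By Theorems \ref{bound} and \ref{lead}, the maps with $w(\varphi)\le3$ contribute $\cst\cdot t^6+O(t^7)$ to $\Psi_d(8)$. From now on, $D$ is a subspace of $\bF_q^8$ of full support and minimum weight $4$. Its short points are determined by their supports, so there are boundedly many of them.

\begin{lemma}\label{small}
The subspaces $D$ with $d\le3$ contribute $-210(q-1)^7t^{12}$. If $d=3$ and $D$ is spanned by a $4$-circuit of short points, then that circuit splits into two pairs, each of which is dependent with one and the same fifth short point.
\end{lemma}

\begin{proof}
The supports of a circuit cover each coordinate of their union at least twice. So a $3$-circuit of short points involves at most six coordinates, and there is no contribution from $d\le2$.

Let $d=3$. View the eight coordinates as points of the plane $\bP(D^*)$, counted with multiplicity. No line contains more than four of them, and the short points of $D$ are the lines which contain four. A connected set of rank at least $3$ contains a circuit of size at least $4$. So we may assume that four of these lines form a quadrilateral.

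Counting incidences shows that all eight points lie at its six vertices, and that opposite vertices have equal multiplicities. The three multiplicities add up to $4$, and by considering the diagonals we see that each is at most $2$.

If the multiplicities are $2,1,1$, the short points are the four sides and one diagonal, and $\kappa=1-1=0$. If they are $2,2,0$, the short points are the six lines joining four double points, and $\kappa=3-6+1=-2$. There are $105(q-1)^7$ subspaces of the second kind. The last assertion holds in both cases.
\end{proof}

Now let $d=4$. The standard basis of $\bF_q^8$ gives points $v_1,\dots,v_8$ in the projective $3$-space $\bP(\bF_q^8/D)$. No three are collinear, and the short points of $D$ correspond to the coplanar quadruples. An \emph{$s$-plane} is a plane containing exactly $s$ of the $v_j$, and we identify it with the set $U$ of their indices. A \emph{secant} of $U$ is a line through two of its points. Since $D$ has full support, $s\le6$.

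\begin{lemma}\label{six}
The subspaces $D$ with a $6$-plane contribute $\cst\cdot t^6+O(t^7)$.
\end{lemma}

\begin{proof}
The $6$-plane is unique; say it is $U=\{1,\dots,6\}$. The short points outside $D(U)$ correspond to the secants through the point where the line $v_7v_8$ meets the plane. If there is at most one, no connected set spans $D$. If there are two, a combination of them is a short point of $D(U)$, and Lemma \ref{glue} gives $\kappa=0$.

Otherwise there are three concurrent secants. For each choice of their indices there are $q^{10}(1+O(t))$ subspaces $D$. The linear dependences among the short points of $D(U)$ are determined by which triples of disjoint secants are concurrent. For almost all $D$ no other such triple is concurrent, because each of the six points may be moved along its own secant. The three outside points differ pairwise by short points of $D(U)$. So for almost all $D$ the dependences among all short points, and hence $\kappa(D)$, do not depend on $q$.
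\end{proof}

For $D$ without a $6$-plane, write $\kappa=\kappa'+\kappa''$. Here $\kappa'$ is the sum over the connected spanning sets $A$ that contain a $5$-circuit, and $\kappa''$ is the sum over the others.

\begin{lemma}\label{circ}
The contribution of $\kappa'$ is $\cst\cdot t^5+\cst\cdot t^6+O(t^7)$.
\end{lemma}

\begin{proof}
We have $\dim D(U)=|U|-4$ whenever $|U|\ge6$. So three short points are dependent exactly when they involve at most six coordinates. Four short points are dependent if they involve at most seven coordinates, and Lemma \ref{small} describes the $4$-circuits that involve all eight. Hence the supports of the short points determine all their dependences, by a rule which does not involve $q$.

Let $\sigma(D)$ be the number of $5$-circuits of short points. Describe an ordered $5$-circuit with supports $I_0,\dots,I_4$ by a $5\times8$ matrix $\Omega$ with columns $\omega_j\in V_j$, as in \eqref{eq:V}. These matrices form a $12$-dimensional space. The contribution of $\kappa'$ is
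\begin{equation}\label{eq:circ}
\frac{t^{16}}{5!\,(q-1)}\sum_{I_0,\dots,I_4}\ \sum_\Omega\frac{\kappa'(D)}{\sigma(D)},
\end{equation}
where $D$ is the row space of $\Omega$, and the summand is read as $0$ if $\Omega$ does not come from such a circuit in a space $D$ under consideration. The summand depends only on which entries of $\Omega$ vanish and which determinants of four columns vanish. These determinants are taken in the $4$-dimensional space of vectors with coordinate sum zero.

We first factor a determinant that is not identically zero. Call a subset $Q$ of its columns \emph{tight} if $\dim V_Q=|Q|$. A maximal chain of tight sets puts the determinant in block triangular form. Each diagonal block $f$ is the determinant of a set $Q$ of columns in a space of dimension $|Q|$, with no proper nonempty tight subset.

The polynomial $f$ is absolutely irreducible. Indeed, it vanishes exactly when some nonzero functional kills all the columns. The functionals that kill none of the spaces $V_j$ give an irreducible set. Those that kill exactly $r\ge1$ of these spaces depend on at most $|Q|-r-2$ parameters and impose $|Q|-r$ conditions, so they give a set of codimension at least $2$. As $f$ is multilinear in the columns, it has no repeated factor.

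Next we show that whether two such factors are proportional does not depend on the field. Replacing the other columns by suitable vectors $\be_a-\be_b$, we see that $f$ is a multiple of the determinant of the columns in $Q$ after the rows have been added together in $|Q|+1$ classes. The entries of $\Omega$ are also of this form, with $|Q|=1$. Proportional factors have the same $Q$, and there are four cases.
\begin{itemize}
\item If $|Q|=1$, then $f$ determines, and is determined up to a scalar by, the induced bipartition of $B_j$.
\item If $|Q|=2$, both sets $B_j$ meet all three classes. Then $f$ determines, and is determined up to a scalar by, the two induced partitions and the matching between their classes. These can be read off from the zeros of $f$ on vectors $\be_a-\be_b$.
\item If $|Q|=3$, two factors have the form $\det(\Omega_Q,g)$ and $\det(\Omega_Q,g')$, with $g,g'$ of the form $\be_a-\be_b$. By Fact \ref{rado}, they are proportional exactly when $g$ and $g'$ are proportional modulo $V_{Q'}$ for some tight, possibly empty, $Q'\subseteq Q$.
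\item If $|Q|=4$, there is only one factor.
\end{itemize}
None of these conditions depends on the field.

Each factor is irreducible and linear in some variable, so it has $q^{11}+O(q^{10})$ zeros. Two distinct factors have $O(q^{10})$ common zeros. The inner sum in \eqref{eq:circ} is thus $\cst\cdot q^{12}+\cst\cdot q^{11}+O(q^{10})$.
\end{proof}

\begin{lemma}\label{nocirc}
The contribution of $\kappa''$ is $(\cst-240\epsilon)t^6+O(t^7)$.
\end{lemma}

\begin{proof}
Let $A$ be a connected spanning set without a $5$-circuit. It contains a $4$-circuit $x_1,\dots,x_4$ and two points $x_5,x_6$ outside its span. The line $x_5x_6$ meets that span in a point $y$. As there is no $5$-circuit, $y$ has a zero coordinate with respect to any three of $x_1,\dots,x_4$. After renumbering and rescaling, this forces
\[ x_1+x_2=x_3+x_4=x_5+x_6=y. \]

Suppose that $A$ has a point $x=\alpha x_1+\beta x_3+\zeta x_5+\mu y$ on none of the three lines $x_1x_2$, $x_3x_4$, $x_5x_6$. We may assume $\beta\zeta\ne0$. The point $x$ has a zero coordinate in each basis formed by $x_1$, $x_2$, one of $x_3,x_4$ and one of $x_5,x_6$. Therefore
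\[ \{\mu,\ \mu+\beta,\ \mu+\zeta,\ \mu+\beta+\zeta\}\subseteq\{0,-\alpha\}. \]
So $q$ is even and, after exchanging $x_1$ and $x_2$ if necessary, $x=x_1+x_3+x_5$. We treat the two kinds of $A$ in turn.

\emph{Sets lying on three concurrent lines.} If $y$ is short, adding or removing $y$ cancels these sets in pairs. So let $y$ have weight $w\ge5$, and let the $i$-th pair involve $n_i$ coordinates outside $\supp y$. The two supports of that pair share $8-w-n_i\ge n_i$ coordinates, and each shared coordinate gives one free parameter. The mass is therefore $O(t^{2w-7+\sum n_i})$. Since $w+\sum n_i\ge8$, this is $O(t^7)$ unless $w=5$ and each pair has one extra coordinate of its own. In that case the mass is $t^6(1+O(t))$ for each choice of supports, and the three lines carry no other short points.

We must still check that the conditions imposed on $D$ do not depend on $q$. The five points indexed by $\supp y$ form a projective frame. Each of the other three points moves freely on one of the $15$ lines which pass through a frame point and meet two disjoint secants of the other four. For almost all choices, three points are collinear only if two of the three lines coincide. Likewise, six points are coplanar only if all three lines lie in a plane spanned by three frame points. Over every field the $15$ lines are distinct, and the plane through three frame points contains exactly those which pass through one of the three and meet the secant of the other two. So these sets contribute $\cst\cdot t^6+O(t^7)$.

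\emph{Sets containing $x_1,\dots,x_6$ and $x_1+x_3+x_5$, for even $q$.} These seven points represent the dual Fano matroid, which has no $5$-circuit and has $168$ automorphisms. Take them as the rows of a matrix. Its columns are then arbitrary words of the $[7,4,3]$ Hamming code over $\bF_q$, with weights $s_j\ge3$ adding up to $28$. A column with a given support has at most $\max(1,s_j-3)$ parameters. The total is at most $11$, with equality only if one column has weight $7$ and the others have weight $3$.

In that case the seven supports of size $3$ are lines of the Fano plane which cover each point three times. The incidence matrix of the plane is nonsingular over $\mathbb Q$, so each line occurs once. This gives $8!/168=240$ families, each of mass $t^{16}q^{10}(1+O(t))$. In each family, $D$ is a Hamming code extended by an arbitrary eighth coordinate. Almost all such $D$ have minimum weight $4$, no $6$-plane and exactly seven short points. The contribution is $-240\epsilon t^6+O(t^7)$.
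\end{proof}

It remains to find the leading coefficient for $d=4$.

\begin{lemma}\label{five}
The subspaces $D$ with a $5$-plane and no $6$-plane contribute $-60480\,t^5+O(t^6)$.
\end{lemma}

\begin{proof}
Suppose first that there are two $5$-planes $U,U'$. They share two points, and $D=D(U)\oplus D(U')$. Such spaces have mass $O(t^4)$. A further short point arises when a secant of $U\setminus U'$ and a secant of $U'\setminus U$ meet on the common line. If there is no such coincidence, then $\kappa=0$. If there is one, then $\kappa=0$ by Lemma \ref{glue}. Two coincidences impose independent conditions and have mass $O(t^6)$.

Now let $U=\{1,\dots,5\}$ be the only $5$-plane. The plane $v_6v_7v_8$ meets it in a line $\ell$. The lines $v_iv_j$, for $6\le i<j\le8$, meet $\ell$ in three distinct points $z_{ij}$, none of which is among $v_1,\dots,v_5$. There are $q^6(1+O(t))$ choices of $D(U)$, and each choice of $\ell$ and the $z_{ij}$ then gives $(q-1)^3$ spaces $D$.

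A short point outside $D(U)$ comes either from a secant through some $z_{ij}$, or from a point of $U$ on $\ell$. Given $\ell$, one secant through $z_{ij}$ fixes $z_{ij}$. A second secant, or a point of $U$ on $\ell$, forces $\ell$ through a prescribed point, and these prescribed points are distinct. So four outside short points leave $O(q)$ choices of $\ell$ and the $z_{ij}$, and have mass $O(t^6)$.

If there are fewer than four, a connected spanning set must contain three of them, pairwise independent modulo $D(U)$. Their relation modulo $D(U)$ gives a vector $y\in D(U)$. If $y=0$, then $\kappa=0$. If $y$ is short, then $\kappa=0$ by Lemma \ref{glue}. If $y$ has weight $5$, the connected spanning sets consist of the three outside points and at least two of the five short points of $D(U)$. Then $\kappa=-(10-10+5-1)=-4$.

The last case occurs exactly when the three supports cover $U$. Indeed, a cancellation in $y$ at the common point of two secants would produce a fourth outside short point. There are $180$ ordered triples of secants covering $U$. There are also $3\cdot30=90$ ways to use two disjoint secants and the remaining point. Each choice has mass $t^5(1+O(t))$, so the total is $-4\cdot270\binom85t^5+O(t^6)$.
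\end{proof}

\begin{lemma}\label{sparse}
The subspaces $D$ with no five of the $v_j$ coplanar contribute $-236460\,t^5+O(t^6)$.
\end{lemma}

\begin{proof}
By Lemma \ref{nocirc} it suffices to treat $\kappa'$. In \eqref{eq:circ} we may ignore a proportion $O(t)$ of the matrices $\Omega$. No five of the $v_j$ are coplanar exactly when any three columns of $\Omega$ are independent.

Each of the five rows lies in four of the sets $B_j$. So the number of $B_j$ that avoid a pair of rows equals the number that contain it. By Fact \ref{rado}, the condition on the columns holds for almost all $\Omega$ exactly when
\begin{quote}
every $|B_j|\ge2$, no $2$-set is repeated, and each pair of rows lies in at most two of the $B_j$.
\end{quote}
In that case at most three of the $B_j$ respect any given splitting of the rows into sets of sizes $2$ and $3$. By Fact \ref{rado} again, almost all $\Omega$ have rank $4$ and their only short points are the five rows. So $\kappa'/\sigma=-1$.

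The coefficient we seek is thus $-(8!/5!)W$, where $W$ counts the admissible multisets $\{B_j\}$ on the rows $0,\dots,4$, each divided by the product of the factorials of its multiplicities. The sizes of the $B_j$ add up to $20$, so there are four cases.

\emph{Sizes $5,3,2^6$.} The $2$-sets form the complete bipartite graph between the $3$-set and its complement. This gives $10$.

\emph{Sizes $4^2,2^6$.} The $4$-sets are distinct, and the $2$-sets form the complete bipartite graph between their intersection and its complement. This gives $10$.

\emph{Sizes $4,3^2,2^5$.} There are $5$ choices of the $4$-set; take $1234$. Up to symmetry the $3$-sets are $\{123,014\}$, $\{012,034\}$ or $\{012,013\}$. These occur in $12$, $3$ and $12$ ways, and can be completed in $1$, $4$ and $3$ ways respectively. This gives $5(12+12+36)=300$.

\emph{Sizes $3^4,2^4$.} The $2$-sets form a simple graph $H$, and the complements of the $3$-sets form a multigraph $G$ with the same degrees $d_a$. The condition is that $G$ and $H$ together have at most $d_a+d_b-2$ edges between any two rows $a,b$. The possibilities are as follows, the fractions coming from double edges of $G$:
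\[ \begin{array}{c|c|c|c|c}
\text{degrees}&\text{arrangements}&H&G\text{, given }H&\text{total}\\ \hline
4,1,1,1,1&5&1&1&5\\
3,2,1,1,1&20&3&2&120\\
2,2,2,1,1&10&6&3+1/2&210\\
2,2,2,2,0&5&3&3+1/4&195/4
\end{array} \]

Altogether $W=2815/4$, and $(8!/5!)W=236460$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{48}]
Apply Corollary \ref{tail} with $j=6$. Lemmas \ref{big}--\ref{nocirc} give the stated form of the coefficient of $t^6$. By Lemmas \ref{big}, \ref{small}, \ref{six}, \ref{five} and \ref{sparse}, the coefficient of $t^5$ is $296261-210-60480-236460=-889$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{product}]
The equations
\[ L(k,m)=\sum_{a,b}M_{ab}\,C_{ab},\qquad k+m\ge0, \]
form a unitriangular system, so they define functions $C_{ab}$ of $q$ for $a+b\ge0$. By symmetry $C_{ab}=C_{ba}$. Since $M_{ab}=\binom n{k+b}\binom{k+b}{k-a}$, binomial inversion in $n$ gives
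\begin{equation}\label{eq:LC}
\Lambda(k,k+b)=\sum_{a=-b}^k\binom{k+b}{k-a}C_{ab}.
\end{equation}

As a function of $s\ge0$, $L(k,s-k)$ is constant if $k\le0$ and is affine if $k=1$. Hence, for $b\ge0$, we have $\Lambda(-b,0)=\theta_b$, and $\Lambda(k,k+b)=0$ for $-b<k\le\min(1,b)$. Solving \eqref{eq:LC} gives $C_{ab}=(-1)^{a+b}\theta_b$ for $a\le\min(1,b)$. Therefore
\[ c_{ab}:=C_{ab}-(-1)^{a+b}\theta_{\max(a,b)} \]
vanishes unless $a,b\ge2$. Substituting this in $\log P(k,m)=L(k,m)-\theta_0$ gives the product formula.

For $2\le k\le b$, the terms involving $\theta_b$ cancel in \eqref{eq:LC}, and we obtain
\begin{equation}\label{eq:Lc}
\Lambda(k,k+b)=\sum_{a=2}^k\binom{k+b}{k-a}c_{ab}.
\end{equation}
Corollary \ref{Lambda} and induction on $a$ now give $c_{ab}=\cst\cdot t^{b+1}+O(t^{b+2})$ for $2\le a\le b$. The case $a>b$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
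Write $f\equiv g$ if $f-g=\cst\cdot t^6+O(t^7)$. By Theorem \ref{product}, $c_{ab}\equiv0$ whenever $\max(a,b)\ge5$. Expanding the logarithms of the formulae \eqref{eq:known}, and using Theorem \ref{48} for the last entry, we find
\begin{align*}
\Lambda(2,4)&\equiv-2t^3-3t^4-6t^5,&\Lambda(3,6)&\equiv-45t^4-198t^5,\\
\Lambda(2,5)&\equiv-6t^4-24t^5,&\Lambda(3,7)&\equiv-204t^5-30\epsilon t^6,\\
\Lambda(2,6)&\equiv-24t^5,&\Lambda(4,8)&\equiv-889t^5-240\epsilon t^6.
\end{align*}
By \eqref{eq:Lc}, $c_{2b}=\Lambda(2,b+2)$, and
\begin{align*}
c_{33}&=\Lambda(3,6)-6c_{23}\equiv-9t^4-54t^5,\\
c_{34}&=\Lambda(3,7)-7c_{24}\equiv-36t^5-30\epsilon t^6,\\
c_{44}&=\Lambda(4,8)-8c_{34}-28c_{24}\equiv71t^5.
\end{align*}
Since $\log(1-t^i)\equiv-t^i$ for $i\ge3$, Theorem \ref{product} and \eqref{eq:e} give
\[ \log P(k,m)\equiv\sum_{i=1}^5e_i\log(1-t^i)-30(M_{34}+M_{43})\,\epsilon\,t^6. \]
Now $M_{34}+M_{43}=\binom n7\binom{n-6}{k-3}$, and exponentiating gives the asymptotic formula.

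This number is positive exactly when $k,m\ge3$ and $n\ge7$. In that case the seventh coefficient differs between even and odd $q$, so $\gamma(k,n)$ is not a polynomial for large $q$. In all other cases it is one, by \eqref{eq:known}.
\end{proof}

\section{Conclusion}

Theorem \ref{main} gives explicitly every term in the expansion of $\gamma(k,n)$ that precedes the first dependence on the characteristic, and it identifies that dependence. We have not evaluated $a_6$. By Theorem \ref{product} and the formulae for $k\le3$, its value for all $(k,n)$ depends on three further numbers: $\hat c_{45}$, $\hat c_{55}$, and the coefficient of $t^6$ in $c_{44}$. All our estimates are for fixed $k$ and $n$. It would be interesting to make Theorem \ref{bound} uniform in these parameters, so as to reach the regime studied in \cite{ABC}.

\end{document}
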